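\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eqdef}{\overset{\mbox{\tiny{def}}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
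\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}

\title[The Large Data Problem without Angular Cutoff]{On the Large Data Problem for the Relativistic Non-Cutoff Boltzmann and Landau Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the relativistic Boltzmann equation without angular cutoff, the relativistic Landau equation, and their couplings with the Maxwell equations have global solutions for all initial data of locally finite energy and entropy. The solutions are renormalized with a defect measure, as in the Newtonian theory of Alexandre and Villani, and they satisfy energy and entropy inequalities on every backward light cone. We allow the full range of angular singularities, as well as the Coulomb singularity in the relative momentum. We also justify the Landau approximation for these data: as the screening is removed, solutions for M{\o}ller scattering converge strongly, along a subsequence, to solutions for the Beliaev--Budker operator. Chapman, Jang and Strain \cite{CJS} showed that the change of variables behind the Newtonian cancellation lemma degenerates in special relativity. We show that an exact cancellation lemma holds nevertheless. We further prove a relativistic entropy dissipation estimate which is uniform up to the Landau limit.
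\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

A dilute gas whose particles move at speeds close to that of light is described by the relativistic Boltzmann equation \cite{CK}. We set the speed of light and the rest mass equal to one. A particle of momentum $p\in\R^3$ then has energy $p^0=\sqrt{1+|p|^2}$ and velocity $\hat p=p/p^0$. For particles of charge $Z\in\R$, the density $f(t,x,p)\ge0$ and the fields $E(t,x)$, $B(t,x)$ solve
\begin{equation}\label{system}
\begin{gathered}
\partial_tf+\hat p\cdot\nabla_xf+Z(E+\hat p\times B)\cdot\nabla_pf=Q(f),\\
\partial_tE=\nabla\times B-Zj,\qquad \partial_tB=-\nabla\times E,
\end{gathered}
\end{equation}
for $t\ge0$ and $x\in\R^3$. Here $j=\int\hat pf\,dp$, and we write $\rho=\int f\,dp$. The case $Z=0$ is that of a neutral gas. The quantities $\nabla\cdot B$ and $\nabla\cdot E-Z\rho$ do not depend on time. The Gauss laws, with any fixed background charge, are therefore conditions on the initial data only.

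We use bold letters for four-vectors, as in $\bp=(p^0,p)$, and we write $\langle\bp,\bq\rangle=-p^0q^0+p\cdot q$. The invariants of a pair of particles are
\[
\varrho\eqdef-\langle\bp,\bq\rangle,\qquad g=g(p,q)\eqdef\sqrt{2(\varrho-1)},\qquad s=s(g)\eqdef g^2+4 .
\]
Let $\bP=\bp+\bq$. The Lorentz product is Euclidean on $\bP^\perp$, and we call the unit sphere of this space the \textit{collision sphere}. It contains $\bo=(\bp-\bq)/g$. A collision replaces $\bo$ by another point $\bo'$ of the same sphere:
\begin{equation}\label{post}
\bp'=\frac{\bP+g\bo'}2,\qquad \bq'=\frac{\bP-g\bo'}2,\qquad \cos\vt=\langle\bo,\bo'\rangle .
\end{equation}
This is the covariant form of the \textit{center-of-momentum} coordinates. The Boltzmann operator is
\begin{equation}\label{boltz}
Q(f)=\int_{\R^3}dq\int d\bo'\,\frac{g\sqrt s}{p^0q^0}\,\sigma(g,\vt)\,[f(p')f(q')-f(p)f(q)] .
\end{equation}
By exchanging $p'$ and $q'$ we may assume that $\sigma$ is supported in $0\le\vt\le\pi/2$. For long-range forces $\sigma$ is not integrable on the sphere, and the equation is said to be \textit{without angular cutoff}. The model case is
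\begin{equation}\label{model}
\sigma(g,\vt)=g^a\sigma_0(\vt),\qquad \sigma_0(\vt)\sin\vt\approx\vt^{-1-\gamma},\qquad 0<\gamma<2 .
\end{equation}
Coulomb forces correspond to $\gamma=2$, where \eqref{boltz} diverges. It is then replaced by the relativistic Landau operator of Beliaev and Budker \cite{BB}:
\begin{equation}\label{landau}
\begin{gathered}
Q(f)=\nabla_p\cdot\int_{\R^3}\Phi(p,q)\,(\nabla_p-\nabla_q)[f(p)f(q)]\,dq,\\
\Phi=\frac{\varrho^2\left[(\varrho^2-1)\mathrm{Id}-p\otimes p-q\otimes q+\varrho(p\otimes q+q\otimes p)\right]}{p^0q^0(\varrho^2-1)^{3/2}} .
\end{gathered}
\end{equation}

\subsection{The large data problem without cutoff}
In the Newtonian case, global solutions for large data were constructed by DiPerna and Lions \cite{DL} under the cutoff assumption. The Landau equation was treated by Lions \cite{Lions} and Villani \cite{Vil}. Alexandre and Villani removed the cutoff \cite{AV1} and justified the Landau approximation \cite{AV2}, and Ars\'enio and Saint-Raymond \cite{AS} included the Maxwell equations. The solutions in \cite{Vil,AV1,AV2,AS} are renormalized with a defect measure. The non-cutoff theory rests on two results of Alexandre, Desvillettes, Villani and Wennberg \cite{ADVW}: the cancellation lemma, and a lower bound for the entropy dissipation.

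The relativistic results closest to ours fall into three groups.
\begin{itemize}
\item With an angular cutoff, Dudy\'nski and Ekiel-Je\.zewska \cite{DE} extended the DiPerna--Lions theorem, making use of causality.
\item Near equilibrium, Jang and Strain \cite{JS} constructed global solutions for \eqref{model} with $0<\gamma<1$. Strain and Guo \cite{SG} did so for the Landau--Maxwell system; see \cite{DGY} for bounded domains.
\item For spatially homogeneous data, Strain and Taskovi\'c \cite{ST} proved an entropy dissipation estimate for \eqref{landau} and constructed weak solutions. For the grazing limit of the relativistic collision operator and of the homogeneous equation, see \cite{DH} and the references there.
\end{itemize}
We know of no global existence theorem for general large, spatially dependent data, either for \eqref{boltz} without cutoff or for \eqref{landau}, even when $Z=0$.

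Neither proof in \cite{ADVW} carries over. The cancellation lemma uses the change of variables $p\mapsto p'$ with $q$ and the scattering direction fixed. Chapman, Jang and Strain \cite{CJS} computed the relativistic Jacobian, showed that it tends to zero in a limit, and found many zeros numerically. They regarded this as an obstacle to a direct relativistic version of the lemma. The entropy dissipation estimate uses Bobylev's Fourier identity, which relies on the Galilean structure of Newtonian collisions.

In this article we replace both arguments. For the first, we integrate over the azimuth before changing variables. Lorentz invariance then reduces the collision map to the dilation $g\mapsto g\cos(\vt/2)$, and no Jacobian is needed. For the second, we expand $\sqrt{f(p)f(q)}$ in spherical harmonics on each collision sphere, and we recover $\nabla\sqrt f$ by integrating in $q$. The recovery step adapts an idea of Desvillettes \cite{Des} for the Landau equation, which was also used in \cite{ST}. The view of collisions as a linear diffusion of $f\otimes f$ on spheres is that of \cite{GuS,ISV}. With these two tools we can follow the strategy of \cite{AV1,AV2}.

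\subsection{Outline of the paper}
Section \ref{sec:main} states the main theorem. We prove the cancellation lemma in Section \ref{sec:cancel} and the entropy dissipation estimate in Section \ref{sec:entropy}. Section \ref{sec:compact} proves the strong compactness of solutions, and Section \ref{sec:exist} constructs them. Appendix \ref{sec:app} identifies \eqref{landau} with a Laplacian on the collision spheres.

\section{Global solutions and the Landau limit}\label{sec:main}

We first put \eqref{boltz} and \eqref{landau} in a common form. Throughout the paper
\[
y\eqdef\sin(\vt/2),\qquad c\eqdef\cos(\vt/2),
\]
and $\BB_R$ is the ball of radius $R$ about the origin of $\R^3$.

The invariant measure is uniform on each collision sphere. Indeed, the usual center-of-momentum reduction \cite{CK,Strain} gives
\begin{equation}\label{phase}
\frac{dp\,dq}{p^0q^0}=\frac g{2\sqrt s}\,d\bP\,d\bo .
\end{equation}
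Let $\Omega$ be the set of triples $(p,q,\be)$, where $p\ne q$ and $\be=(e^0,e)$ is a unit vector orthogonal to $\bp$ and $\bq$. Thus $\be$ is tangent to the collision sphere at $\bo$. Let $d\be$ be the uniform probability measure on the circle of such vectors. We take $\bo'=\cos\vt\,\bo+\sin\vt\,\be$ in \eqref{post}. The maps
\[
\Psi_\vt(p,q,\be)\eqdef(p',q',\cos\vt\,\be-\sin\vt\,\bo)
\]
form the geodesic flow of the collision spheres. By \eqref{phase}, they preserve the measure $d\be\,dp\,dq/(p^0q^0)$ on $\Omega$. For a function $G(p,q)$ we put
\[
L_\vt G\eqdef\frac1{y^2}\int[G(p',q')-G(p,q)]\,d\be\quad(\vt>0),\qquad L_0G\eqdef\Delta_{\bo}G .
\]
These operators are symmetric on each sphere. If $G$ is $C^2$, then $L_\vt G(p,q)$ is continuous in $\vt\in[0,\pi/2]$ by Taylor's formula.

A \textit{kernel} is a pair $(W,\nu)$, consisting of a function $W(g,\vt)\ge0$ and a finite measure $\nu\ge0$ on $[0,\pi/2]$. Its collision operator is
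\begin{equation}\label{Q}
Q\eqdef\int Q_\vt\,d\nu(\vt),\qquad Q_\vt(f)\eqdef\int k_\vt L_\vt(f\otimes f)\,dq,\qquad k_\vt\eqdef\frac{W(g,\vt)}{g^3\sqrt s\,p^0q^0}.
\end{equation}
For other quantities too, dropping the subscript $\vt$ will mean integration against $\nu$. If $\nu(\{0\})=0$, then \eqref{Q} is \eqref{boltz} with
\begin{equation}\label{dictionary}
2\pi\sigma(g,\vt)\sin\vt\,d\vt=\frac{W(g,\vt)}{g^4s\,y^2}\,d\nu(\vt).
\end{equation}
If $\nu=\delta_0$ and $W(g,0)=8\varrho^2$, then \eqref{Q} is \eqref{landau}; see Appendix \ref{sec:app}.

We make the following assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item $W$ is positive, $W$ and $\partial_gW$ are continuous on $(0,\infty)\times[0,\pi/2]$, and $\int_0^1\sup_\vt|\partial_gW|\,dg<\infty$.
\item For some $\alpha\in[0,2)$ and $a<\alpha$, we have $\int\vt^{-\alpha}d\nu<\infty$ and $W+g|\partial_gW|\lesssim g^{6+a}$ for $g\ge1$.
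\item There is no cutoff: $\int\vt^{-2}d\nu=\infty$. This includes the case $\nu(\{0\})>0$.
\end{enumerate}
By (A1), $W$ is bounded near $g=0$ and has a limit $W(0,\vt)$. Increasing $a$ if necessary, we may assume in (A2) that $a\ge\alpha-2$, so that
\[
m\eqdef1-\frac{\alpha-a}2\in[0,1).
\]
The assumptions hold for \eqref{model} whenever $0<\gamma<2$ and $-4\le a<2-\gamma$. They hold for \eqref{landau} with $\alpha=0$ and $a=-2$.

Next we renormalize as in \cite{AV1}. Let $\beta\in C^2([0,\infty))$ be bounded and concave, with $\beta(0)=0$. Then $0\le r\beta'(r)\le\beta(r)$, and
\[
\Gamma(r,r')\eqdef\beta(r)+\beta'(r)(r'-r)-\beta(r')\ge0 .
\]
Writing $f,f_*,f',f'_*$ for the values at $p,q,p',q'$, we have
\[
\beta'(f)(f'f_*'-ff_*)=[f_*'\beta(f')-f_*\beta(f)]+[f\beta'(f)-\beta(f)](f'_*-f_*)+f_*'\Gamma(f,f').
\]
Hence, for regular $f$, the integral $\int\beta'(f)Q(f)\varphi\,dp$ is equal to
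\begin{equation}\label{Qbeta}
\begin{split}
Q^\beta(f;\varphi)\eqdef{}&\iint f(q)\beta(f(p))\,\cT\varphi\,dp\,dq\\
&+\int\varphi\,[f\beta'(f)-\beta(f)]\,\cS f\,dp+I(f;\varphi),
\end{split}
\end{equation}
where
\begin{gather*}
\cT_\vt\varphi\eqdef k_\vt L_\vt(\varphi\otimes1),\qquad
\cS_\vt h\eqdef\int k_\vt L_\vt(1\otimes h)\,dq,\\
I_\vt(f;\varphi)\eqdef\frac1{y^2}\int_\Omega k_\vt\,\varphi(p)f_*'\,\Gamma(f,f')\,d\be\,dp\,dq\qquad(\vt>0),\\
I_0(f;\varphi)\eqdef-2\int_\Omega k_0\,\varphi(p)f_*\,f\beta''(f)\big(g\,e\cdot\nabla\sqrt f(p)\big)^2\,d\be\,dp\,dq .
\end{gather*}
We set $I_0=\infty$ if $\sqrt f\notin H^1_\loc$. We show in Section \ref{sec:cancel} that the first two terms of \eqref{Qbeta} make sense whenever $\int p^0f\,dp<\infty$. The third lies in $[0,\infty]$ if $\varphi\ge0$.

With $F=\sqrt{f\otimes f}$, the entropy dissipation is given by
\begin{gather*}
D_\vt(f)\eqdef\frac1{4y^2}\int_\Omega k_\vt\,(f'f_*'-ff_*)\log\frac{f'f'_*}{ff_*}\,d\be\,dp\,dq\qquad(\vt>0),\\
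D_0(f)\eqdef2\iint k_0|\nabla_{\bo}F|^2\,dp\,dq .
\end{gather*}
Here $D_0=\infty$ unless $F$ is $H^1$ on almost every sphere. Finally, let $J=e^{-p^0}$ and $H(f)=f\log(f/J)-f+J\ge0$. The densities of energy and of free energy are
\[
\cE\eqdef\int p^0f\,dp+\frac{|E|^2+|B|^2}2,\qquad
\cH\eqdef\int H(f)\,dp+\frac{|E|^2+|B|^2}2 .
\]
We write $\cE_0$, $\cH_0$ for their initial values. From $p^0\ge1$ and Young's inequality,
\begin{equation}\label{young}
f\log^+f\le H(f)\le f\log^+f+p^0f+J,\qquad p^0f\le2H(f)+2\sqrt J .
\end{equation}

\begin{definition}\label{def}
A triple $(f,E,B)$ with $f\ge0$ is a \textit{solution} of \eqref{system} with data $(f_0,E_0,B_0)$ if the following hold.
\begin{enumerate}[label=(\roman*)]
\item For all $x_0\in\R^3$ and $R>0$, and almost all $t\in(0,R)$,
\begin{gather*}
\int_{|x-x_0|<R-t}\cE(t)\,dx\le\int_{|x-x_0|<R}\cE_0\,dx,\\
\int_{|x-x_0|<R-t}\cH(t)\,dx+\int_0^t\!\!\int_{|x-x_0|<R-\tau}D(f)\,dx\,d\tau\le\int_{|x-x_0|<R}\cH_0\,dx<\infty .
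\end{gather*}
\item The Maxwell equations and $\partial_t\rho+\nabla\cdot j=0$ hold in the sense of distributions, with the given initial data.
\item For every $\beta$ as above and every $0\le\varphi\in C_c^\infty([0,\infty)\times\R^6)$,
\begin{multline}\label{renorm}
-\iiint\beta(f)\big[\partial_t+\hat p\cdot\nabla_x+Z(E+\hat p\times B)\cdot\nabla_p\big]\varphi\,dp\,dx\,dt\\
-\iint\beta(f_0)\varphi|_{t=0}\,dp\,dx\ \ge\ \iint Q^\beta(f;\varphi)\,dx\,dt .
\end{multline}
\end{enumerate}
\end{definition}

The difference between the two sides of \eqref{renorm} is the \textit{defect measure}. We say that a sequence of data \textit{converges} if $f_{0,n}$, $\cE_{0,n}$ and $\cH_{0,n}$ tend to $f_0$, $\cE_0$ and $\cH_0$ in $L^1_\loc$, and the fields converge in $L^2_\loc$. Our main result is the following.

\begin{theorem}\label{main}
Let $Z\in\R$, and let $(W,\nu)$ satisfy \textup{(A1)--(A3)}.
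\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $E_0,B_0\in L^2_\loc(\R^3)$, that $f_0\ge0$, and that
\[
\int_{\BB_R}\int_{\R^3}f_0\,(p^0+\log^+f_0)\,dp\,dx<\infty\qquad\text{for every }R .
\]
Then \eqref{system} has a solution with these data for all $t\ge0$.
\item Suppose that $\nu_n\to\nu$ weakly and $\sup_n\int\vt^{-\alpha}d\nu_n<\infty$. Let $(f_n,E_n,B_n)$ be solutions for the kernels $(W,\nu_n)$, with $\cH_{0,n}$ bounded in $L^1_\loc$. Then, along a subsequence,
\begin{equation}\label{conv}
\begin{gathered}
f_n\to f\quad\text{strongly in }L^1_\loc\big([0,\infty)\times\R^3;L^1(\R^3_p)\big),\\
(E_n,B_n)\to(E,B)\quad\text{weakly in }L^2_\loc\big([0,\infty)\times\R^3\big).
\end{gathered}
\end{equation}
If the data converge, then $(f,E,B)$ is a solution for the kernel $(W,\nu)$ and the limiting data.
\end{enumerate}
\end{theorem}

Collisions between electrons are governed by the M{\o}ller cross section \cite[\S81]{BLP}. Up to a constant factor, it is
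\[
\sigma_M=\frac{4X}{\pi g^4s},\qquad X\eqdef\varrho^2\Big(\frac4{\sin^4\vt}-\frac3{\sin^2\vt}\Big)+\frac{g^4}{16}\Big(1+\frac4{\sin^2\vt}\Big).
\]
We screen it below an angle $\ve\in(0,1)$, with a fixed exponent $\varsigma\in(0,2]$, and divide by the Coulomb logarithm:
\[
\sigma_\ve\eqdef\frac{\min\{1,\vt/\ve\}^\varsigma}{\log(1/\ve)}\,\sigma_M,\qquad 0<\vt\le\pi/2 .
\]

\begin{corollary}\label{cor:landau}
For any data as in Theorem \ref{main}\,\textup{(a)}, the system \eqref{system}, \eqref{boltz} with $\sigma=\sigma_\ve$ has a global solution. Every sequence of such solutions with $\ve\to0$ has a subsequence which converges, in the sense of \eqref{conv}, to a global solution of the relativistic Landau--Maxwell system \eqref{system}, \eqref{landau}.
\end{corollary}

\begin{proof}
In \eqref{dictionary} take $W=32y^4X$ and
\[
d\nu_\ve=\frac{\cot(\vt/2)\min\{1,\vt/\ve\}^\varsigma}{2\log(1/\ve)}\,d\vt .
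\]
Then $W$ is a positive polynomial of degree four in $g$, with coefficients continuous in $\vt$, and $W(g,0)=8\varrho^2$. Thus (A1)--(A3) hold with $\alpha=0$ and $a=-2$. Since $\nu_\ve\to\delta_0$, Theorem \ref{main} applies.
\end{proof}

\begin{remark}
As in \cite{AV1}, we prove neither uniqueness nor that the defect measure vanishes. For Newtonian hard potentials, the latter question is the subject of the preprint \cite{LN}. A smooth, rapidly decreasing solution in our sense is a classical solution. Indeed, by (iii) the left side of the kinetic equation is then at least $Q(f)$, and by (ii) the difference has zero integral in $p$.
\end{remark}

\begin{remark}
Every solution is weakly continuous in time and takes its initial value. To see this, set $f(t)=f_0$ for $t<0$, and let $\beta_k(r)=r/(1+r/k)$. For a test function $\varphi(x,p)\ge0$, (iii) shows that $\iint\beta_k(f(t))\varphi$ is almost everywhere the sum of a continuous function and a nondecreasing function. By (i) and \eqref{young}, it converges uniformly on bounded time intervals to $\iint f(t)\varphi$. Hence the weak limits $f(t\pm)$ exist and $f(t+)\ge f(t-)$. By (ii) they have the same integral in $p$, so they are equal.
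\end{remark}

Here is the plan of the proof. The cancellation lemma bounds the first two terms of \eqref{Qbeta} linearly in $f$. Velocity averaging then gives compactness in $(t,x)$, while the entropy dissipation gives compactness in $p$. The resulting strong convergence allows us to pass to the limit in those two terms and in the Lorentz force. The terms $I$ and $D$ are lower semicontinuous. We prove the estimates for one angle $\vt$ at a time, so that they cover the Boltzmann and Landau cases together.

\section{The cancellation lemma}\label{sec:cancel}

From \eqref{post} we read off
\begin{equation}\label{geom}
p'-p=y^2(q-p)+gyc\,e,\qquad g(p,p')=yg,\qquad g(p,q')=g(p',q)=cg .
\end{equation}
Since $e^0=e\cdot\hat p$ and $|e|^2-(e^0)^2=1$, we have $|e|\le p^0$. We also use
\begin{equation}\label{gineq}
\frac{|p-q|}{\sqrt{p^0q^0}}\le g\le|p-q|,\qquad \frac{q^0}{2p^0}\le1+\frac{g^2}2\le2p^0q^0 .
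\end{equation}
The first pair of inequalities is \cite[Lemma 3.1]{GS}. The second follows from $1+g^2/2=\varrho$ and $p^0-|p|\ge1/(2p^0)$. In particular, for $p$ in a fixed ball,
\begin{equation}\label{bounded}
q^0\approx1+g^2,\qquad |p-q|\lesssim g+g^2 .
\end{equation}

The proper orthochronous Lorentz transformations fixing $\bp$ form a copy of $SO(3)$. This group acts transitively on $\{q:g(p,q)=r\}$. Let $\cM_rh(p)$ be the mean of $h$ over this set with respect to the invariant probability measure.

\begin{theorem}\label{thm:cancel}
Let $0\le\vt\le\pi/2$. For Borel functions $V,h\ge0$ and every $p$,
\begin{equation}\label{change}
\begin{split}
\iint\frac{V(g)}{g^3\sqrt s}\,h(q')\,d\be\,\frac{dq}{q^0}
&=2\pi\int_0^\infty V(g)\,\cM_{cg}h(p)\,\frac{dg}g\\
&=\int\frac{V(g/c)}{g^3\sqrt s}\,h(q)\,\frac{dq}{q^0}.
\end{split}
\end{equation}
If $W$ has the regularity required in \textup{(A1)} and $h\in C_c^2(\R^3)$, then
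\begin{equation}\label{cancel}
\cS_\vt h(p)=\int\frac{w_\vt(g)}{g^2\sqrt s}\,\frac{h(q)}{p^0q^0}\,dq+2\pi d_\vt\frac{h(p)}{p^0},
\end{equation}
where, for $\vt>0$,
\[
w_\vt(g)=\frac{W(g/c,\vt)-W(g,\vt)}{y^2g},\qquad d_\vt=\frac{\log(1/c)}{y^2}\,W(0,\vt),
\]
and $w_0=\frac12\partial_gW(g,0)$, $d_0=\frac12W(0,0)$.
\end{theorem}

\begin{remark}
Suppose that $W(0,\cdot)=0$. In terms of $\sigma$, the theorem says that $\cS h=\int S(g)h(q)\,dq/(p^0q^0)$, with
\[
S(g)=2\pi g\sqrt s\int_0^{\pi/2}\Big[\frac{s(g/c)}{c^4s(g)}\,\sigma(g/c,\vt)-\sigma(g,\vt)\Big]\sin\vt\,d\vt .
\]
Replacing $s$ and $p^0q^0$ by constants gives the formula of \cite{ADVW}. The last term in \eqref{cancel} comes from the Coulomb singularity $\sigma\approx g^{-4}$. Such a term appears in \cite{AV1} in the Newtonian case and in \cite{SG} for \eqref{landau}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
All the objects in \eqref{change} are Lorentz covariant, so we may take $p=0$. Then $q^0=1+g^2/2$ and $|q|=g\sqrt s/2$. Polar coordinates give
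\begin{equation}\label{polar}
\int h(q)\,\frac{dq}{q^0}=2\pi\int_0^\infty\cM_gh(p)\,g^2\sqrt s\,dg .
\end{equation}
Let $q$ be uniformly distributed on $\{g(0,\cdot)=g\}$, and let $\be$ have the law $d\be$. The law of $q'$ is then invariant under rotations. By \eqref{geom} it is carried by $\{g(0,\cdot)=cg\}$, so it is uniform on that sphere. This proves the first equality in \eqref{change}. The second follows from the substitution $g\mapsto g/c$ and \eqref{polar}.

Now let $h\in C_c^2$ and fix any $p$. By \eqref{geom} and $q'-q=p-p'$, the function $L_\vt(1\otimes h)$ has bounded support in $q$ and is $O(g)$, uniformly in $\vt$. Hence the integral defining $\cS_\vt h$ converges absolutely, and
\begin{equation}\label{Sradial}
\cS_\vt h(p)=\frac{2\pi}{p^0}\int_0^\infty W(g,\vt)\,\frac{\cM_{cg}h(p)-\cM_gh(p)}{y^2g}\,dg .
\end{equation}
Freezing $W$ at $W(\cdot,0)$ and letting $\vt\to0$, we see that \eqref{Sradial} also holds at $\vt=0$, with the quotient replaced by $-\frac12\partial_g\cM_gh$. In that case an integration by parts gives \eqref{cancel}. For $\vt>0$, the part $g>\delta$ of the integral in \eqref{Sradial} equals
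\[
\int_\delta^\infty w_\vt(g)\,\cM_gh\,dg+\frac1{y^2}\int_{c\delta}^\delta W(g/c,\vt)\,\cM_gh\,\frac{dg}g .
\]
As $\delta\to0$, the second term tends to $d_\vt h(p)$. We conclude by \eqref{polar}.
\end{proof}

From now on \eqref{cancel} defines $\cS_\vt h$ for $h\in L^1_m\eqdef L^1((p^0)^mdp)$.

Fix a smooth nondecreasing function $\upsilon$ which equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. We call a sequence of kernels $(W_n,\nu_n)$ \textit{admissible} if $\nu_n\to\nu$ weakly, $\sup_n\int\vt^{-\alpha}d\nu_n<\infty$, and either $W_n=W$ for all $n$ or
\begin{equation}\label{Wn}
W_n=\upsilon(ng)\big(1-\upsilon(g/n)\big)W\quad\text{for all }n .
\end{equation}
The upper bounds in (A1) and (A2) then hold uniformly in $n$. A subscript $n$ marks the quantities built from $(W_n,\nu_n)$.

\begin{lemma}\label{lem:ST}
Let $(W_n,\nu_n)$ be admissible, $h\in L^1_m$ and $\varphi\in C_c^2(\BB_R)$. Then
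\begin{equation}\label{STbound}
\|\cS_nh\|_{L^1(\BB_R)}\le C_R\|h\|_{L^1_m},\qquad
\|\cT_n\varphi(\cdot,q)\|_{L^1(\R^3)}\le C_R(q^0)^m\|\varphi\|_{C^2}.
\end{equation}
Moreover $\cS_nh\to\cS h$ in $L^1(\BB_R)$, and $\cT_n\varphi(\cdot,q)\to\cT\varphi(\cdot,q)$ in $L^1(\R^3)$ for every $q$.
\end{lemma}

\begin{proof}
We omit $n$ while proving \eqref{STbound}. For $\vt>0$ we have
\[
w_\vt(g)=y^{-2}\int_1^{1/c}(\partial_gW)(\lambda g,\vt)\,d\lambda,\qquad 1/c-1\lesssim y^2 .
\]
Therefore $d_\vt+\int_0^1|w_\vt|\,dg\lesssim1$, and $|w_\vt|\lesssim g^{5+a}$ for $g\ge1$, uniformly in $\vt\in[0,\pi/2]$. We use \eqref{polar}, centered at $q$, where $g\le1$, and we use \eqref{bounded} where $g\ge1$. This gives
\[
\int_{\BB_R}\frac{|w_\vt(g)|}{g^2\sqrt s}\,\frac{dp}{p^0q^0}\lesssim1+(q^0)^{a/2}\lesssim(q^0)^m ,
\]
which proves the first bound.

For the second bound, let $\|\varphi\|_{C^2}=1$. Consider first the region $yg\le1$. If $p$ or some $p'$ lies in $\BB_R$, then \eqref{geom} and \eqref{gineq} confine $p$ to a ball depending only on $R$. By \eqref{geom} and \eqref{bounded},
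\[
|p'-p|\lesssim yg,\qquad \Big|\int(p'-p)\,d\be\Big|\lesssim y^2(g+g^2).
\]
Taylor's formula gives $|L_\vt(\varphi\otimes1)|\lesssim g+g^2$. Hence $|\cT_\vt\varphi|\lesssim g^{-2}$ for $g\le1$, which is integrable by \eqref{polar}. For $g\ge1$ we get
\[
|\cT_\vt\varphi|\lesssim g^{a+2}\le y^{-\alpha}g^{a+2-\alpha}\lesssim y^{-\alpha}(q^0)^m .
\]

In the region $yg>1$ we estimate $\varphi(p)$ and $\varphi(p')$ separately, using $y^{-2}\le y^{-\alpha}g^{2-\alpha}$. For $\varphi(p')$ we apply \eqref{change} with the roles of $p$ and $q$ exchanged and with $V=g^{8+a-\alpha}\mathbf 1_{g>1}$. Each of the two contributions to the $L^1$ norm is at most a constant times
\[
\frac{y^{-\alpha}}{q^0}\int_{\BB_R}(1+g)^{4+a-\alpha}\,dp\lesssim y^{-\alpha}(q^0)^m .
\]
Integration in $\vt$ proves \eqref{STbound}.

For the convergence, let $\vt_n\to\vt$. If $h\in C_c^\infty$, then \eqref{Sradial} and dominated convergence give $\cS_{n,\vt_n}h(p)\to\cS_\vt h(p)$. Thus $\cS_{n,\vt}h(p)$ converges uniformly in $\vt$ to a continuous limit, and so $\cS_nh(p)\to\cS h(p)$. These functions are uniformly bounded on $\BB_R$, again by \eqref{Sradial}. Hence they converge in $L^1(\BB_R)$, and \eqref{STbound} extends this to $h\in L^1_m$.

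In the same way $\cT_n\varphi(p,q)\to\cT\varphi(p,q)$ for $p\ne q$. For fixed $q$ these functions are supported in a fixed ball, because $g\le\sqrt2\,g(p',q)$. They are bounded there by $C_qg^{-2}$, so dominated convergence finishes the proof.
\end{proof}

\section{The lower-bound of the entropy dissipation}\label{sec:entropy}

We next show that collisions at a single angle $\vt$ control one derivative of $\sqrt f$, down to the scale $\vt$.

\begin{theorem}\label{thm:entropy}
Let $R,\delta>0$ and $\chi\in C_c^\infty(\BB_R)$. Suppose that $f=f(p)\ge0$ satisfies
\begin{equation}\label{nondeg}
\int_{\R^3}f\,dp\le\frac1\delta,\qquad\int_{\BB_R}\sqrt f\,dp\ge\delta .
\end{equation}
Then, for every $\vt\in[0,\pi/2]$,
\begin{equation}\label{entropy}
\int_{\R^3}\min\{|\xi|^2,\vt^{-2}\}\,\big|\widehat{\chi\sqrt f}(\xi)\big|^2d\xi\le C\big(1+D_\vt(f)\big).
\end{equation}
The constant depends only on $R$, $\delta$, $\chi$ and a positive lower bound for $W$ when $g$ lies in a compact subset of $(0,\infty)$ determined by $R$ and $\delta$.
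\end{theorem}

Integrating against $\nu$, we obtain the following.

\begin{corollary}\label{cor:entropy}
Let $\Lambda(r)\eqdef\int\min\{r^2,\vt^{-2}\}\,d\nu$. Under \eqref{nondeg},
\[
\int\Lambda(|\xi|)\,\big|\widehat{\chi\sqrt f}\big|^2d\xi\le C\big(\nu([0,\pi/2])+D(f)\big).
\]
In particular, $\|\chi\sqrt f\|^2_{H^{\gamma/2}}\lesssim1+D(f)$ for the kernels \eqref{model}.
\end{corollary}

\begin{remark}
The exponent $\gamma/2$ is the Newtonian one of \cite{ADVW}. The case $\vt=0$ is a local form of the estimate in \cite{ST}. Condition \eqref{nondeg} follows from the usual bounds on mass, energy and entropy, because for $K>1$,
\[
\sqrt K\int_{\BB_R}\sqrt f\ge\int_{\BB_R}f-\frac1{\log K}\int f\log^+f .
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Put $u=\sqrt f$ and $F=u\otimes u$. Let $F=\sum_\ell F_\ell$ be the expansion of $F$ in spherical harmonics on each collision sphere.

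\textit{Step 1: regularity along the spheres.} By the Funk--Hecke formula, $L_\vt F_\ell=-\lambda_\ell(\vt)F_\ell$, where
\[
\lambda_\ell(\vt)=\frac{1-P_\ell(\cos\vt)}{y^2},\qquad\lambda_\ell(0)=\ell(\ell+1),
\]
and $P_\ell$ is the Legendre polynomial. Each $\lambda_\ell$ is continuous on $[0,\pi/2]$. From $\frac14(r-r')\log(r/r')\ge(\sqrt r-\sqrt{r'})^2$ and \eqref{phase}, we get
\begin{equation}\label{spectral}
D_\vt(f)\ge2\sum_\ell\lambda_\ell(\vt)\iint k_\vt|F_\ell|^2\,dp\,dq ,
\end{equation}
with equality at $\vt=0$. We claim that
\begin{equation}\label{legendre}
\lambda_\ell(\vt)\gtrsim\min\{\ell^2,\vt^{-2}\}.
\end{equation}
Let $\ell\ge1$. Laplace's formula reads $P_\ell(\cos\vt)=\frac1\pi\int_0^\pi\operatorname{Re}z^\ell\,d\tau$, where $z=\cos\vt+i\sin\vt\cos\tau$ and $|z|\le1$. If $\vt\ge\pi/4$, the mean of $|z|$ is bounded away from $1$, which gives the claim. If $0<\vt\le\pi/4$, then $\arg z$ traverses $[-\vt,\vt]$ with speed at most $\tan\vt\le2\vt$. Since $1-\operatorname{Re}z^\ell\ge\frac12(1-\cos(\ell\arg z))$, we obtain
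\[
1-P_\ell(\cos\vt)\ge\frac1{2\pi}\Big(1-\frac{\sin\ell\vt}{\ell\vt}\Big)\gtrsim\min\{\ell^2\vt^2,1\}.
\]
This proves \eqref{legendre}.

\textit{Step 2: an invertible matrix.} Let $\be_1,\be_2$ be an orthonormal basis of $\{\bp,\bq\}^\perp$, and set
\begin{equation}\label{Pi}
\Pi(p,q)\eqdef e_1\otimes e_1+e_2\otimes e_2 .
\end{equation}
This matrix does not depend on the basis, and it is smooth for $p\ne q$. Since $e_i^0=e_i\cdot\hat p=e_i\cdot\hat q$, the vectors $e_1,e_2$ are independent and span $(\hat p-\hat q)^\perp$. Thus $\Pi\ge0$, and its kernel is the line through $\hat p-\hat q$. The derivative on the collision sphere in the direction $\be_i$ is
\begin{equation}\label{tangent}
\tfrac g2\,e_i\cdot(\nabla_p-\nabla_q).
\end{equation}

For $|p|\le R$ and a unit vector $\xi$, consider
\[
Y=\{q\in\BB_R:|\xi\times(\hat p-\hat q)|<r\}.
\]
The map $q\mapsto\hat q$ is injective, has Jacobian $(q^0)^{-5}$, and sends $Y$ into the intersection of $\BB_1$ with a cylinder of radius $r$. Hence $|Y|\le C_Rr^2$. By \eqref{nondeg} and the Cauchy--Schwarz inequality, we can fix $r=r(R,\delta)$ so that $\int_{\BB_R\setminus Y}u\ge\delta/2$. On $\BB_R\setminus Y$ we have $|p-q|\ge|\hat p-\hat q|\ge r$. By compactness, $\xi\cdot\Pi\xi$ has a positive lower bound there which depends only on $R$ and $r$.

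Choose $0\le\psi\in C_c^\infty(\{p\ne q\})$ equal to $1$ where $|p|,|q|\le R$ and $|p-q|\ge r$. We have shown that
\[
A(p)\eqdef\int\psi(p,q)\,\Pi(p,q)\,u(q)\,dq
\]
is uniformly positive definite on $\BB_R$. Its derivatives are bounded in terms of $R$ and $\delta$. Therefore $\chi A^{-1}$ is smooth, with controlled derivatives.

\textit{Step 3: recovery of $\nabla u$.} Choose $g_0,R_1>0$ so that the interior of
\[
\mathcal O=\{g\ge g_0,\ p^0+q^0\le R_1\}
\]
contains the support of $\psi$. This compact set is a union of collision spheres. Let $\|\cdot\|_{\mathcal O}$ be the norm of $L^2(\mathcal O;dp\,dq/(p^0q^0))$. Define, in the sense of distributions,
\[
\cR G(p)\eqdef\chi(p)A(p)^{-1}\int\psi\,\Pi\,(\nabla_p-\nabla_q)G\,dq .
\]
This linear operator satisfies
\begin{equation}\label{Rbounds}
\|\cR G\|_{L^2}\le C\|\nabla_{\bo}G\|_{\mathcal O},\qquad\|\cR G\|_{H^{-1}}\le C\|G\|_{\mathcal O}.
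\end{equation}
The first bound follows from \eqref{Pi} and \eqref{tangent}. For the second, integrate by parts in $q$ and move $\nabla_p$ outside the integral. Since $F$ is a tensor product,
\[
\cR F=\chi\nabla u+\chi u\,A^{-1}\int\operatorname{div}_q(\psi\Pi)\,u(q)\,dq .
\]
Thus $\nabla(\chi u)=\cR F+v$, where $\|v\|_{L^2}\le C$.

If $\vt=0$, the first bound in \eqref{Rbounds} proves \eqref{entropy}. Otherwise let $N=1/\vt\ge2/\pi$, and split $F=F_{\le N}+F_{>N}$ according to the degree $\ell$. Multiply the Fourier transform of
\[
\nabla(\chi u)=\cR F_{\le N}+\cR F_{>N}+v
\]
by $\min\{1,N/|\xi|\}$. This factor is at most $1$, and also at most $CN(1+|\xi|)^{-1}$. By \eqref{Rbounds},
\begin{align*}
\int\min\{|\xi|^2,N^2\}|\widehat{\chi u}|^2d\xi
&\lesssim1+\|\nabla_{\bo}F_{\le N}\|_{\mathcal O}^2+N^2\|F_{>N}\|_{\mathcal O}^2\\
&\lesssim1+\sum_\ell\min\{\ell^2,N^2\}\|F_\ell\|_{\mathcal O}^2 .
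\end{align*}
Since $k_\vt$ is bounded below on $\mathcal O$, the theorem follows from \eqref{spectral} and \eqref{legendre}.
\end{proof}

The uniformity of \eqref{entropy} in $\vt$ gives the lower semicontinuity that we need.

\begin{lemma}\label{lem:lsc}
Let $(W_n,\nu_n)$ be admissible, let $0\le f_n\to f$ in $L^1(\R^3)$, and let $0\le\varphi\in C_c(\R^3)$. Then, for every $\ve>0$,
\[
D(f)\le\liminf_nD_n(f_n),\qquad I(f;\varphi)\le\liminf_n\big[I_n(f_n;\varphi)+\ve D_n(f_n)\big].
\]
\end{lemma}

\begin{proof}
The masses of $\nu_n$ converge to the mass of $\nu$, which is positive. After normalization, the quantile functions of $\nu_n$ converge almost everywhere to that of $\nu$. By Fatou's lemma, it is therefore enough to treat $\nu_n=\delta_{\vt_n}$ and $\nu=\delta_\vt$, with $\vt_n\to\vt$. For each inequality we pass to a subsequence which realizes the lower limit, and we may assume that this limit is finite.

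The flow $\Psi$ is continuous and preserves measure. Approximating $f$ by continuous functions, we see that $f_n(p')$ and $f_n(q')$, taken at the angle $\vt_n$, converge in $L^1_\loc(\Omega)$ to $f(p')$ and $f(q')$ taken at the angle $\vt$. We may assume that they, and $f_n$ itself, converge almost everywhere. If $\vt>0$, both inequalities follow from Fatou's lemma.

Let $\vt=0$, and put $u_n=\sqrt{f_n}$, $u=\sqrt f$. Then $u_n\otimes u_n\to u\otimes u$ in $L^2(dp\,dq/(p^0q^0))$, and the same holds for each spherical harmonic component. The first inequality follows from \eqref{spectral} and Fatou's lemma.

For the second inequality we may assume $f\ne0$. For every large $R$, Theorem \ref{thm:entropy} then applies to $f_n$ and $W_n$ with a uniform constant, once $n$ is large. As $D_{n,\vt_n}(f_n)$ is bounded, we get $u\in H^1_\loc$. Regard $u_n$ as a function on $\Omega$ through the variable $p$, and set
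\[
U_n=\frac{u_n\circ\Psi_{\vt_n}-u_n}{\sin(\vt_n/2)}\quad\text{if }\vt_n>0,\qquad U_n=g\,e\cdot\nabla u_n\quad\text{if }\vt_n=0 .
\]

We claim that $U_n$ is bounded in $L^2_\loc(\Omega)$. If $\vt_n=0$, this is immediate from \eqref{entropy}. Otherwise, cutting at the frequency $1/\vt_n$ gives $\chi u_n=v_n+z_n$, with $\|\nabla v_n\|_{L^2}\le C$ and $\|z_n\|_{L^2}\le C\vt_n$. The contribution of $z_n$ is bounded because $\Psi$ preserves measure. So is that of $v_n$, since
\[
v_n\circ\Psi_{\vt_n}-v_n=\int_0^{\vt_n}\big(\tfrac g2\,e\cdot\nabla v_n\big)\circ\Psi_\tau\,d\tau .
\]
This proves the claim. Moving the difference quotient onto a smooth test function, we find that $U_n\to U=g\,e\cdot\nabla u$ weakly in $L^2_\loc(\Omega)$.

By Taylor's formula, $\Gamma(r^2,r'^2)=\Theta(r,r')(r'-r)^2$, where
\[
\Theta(r,r')=-(r+r')^2\int_0^1(1-\tau)\,\beta''\big(r^2+\tau(r'^2-r^2)\big)\,d\tau
\]
is continuous and nonnegative. Hence $I_{n,\vt_n}(f_n;\varphi)=\int_\Omega b_nU_n^2\,d\be\,dp\,dq$, where $b_n\ge0$ and $b_n\to b=-2k_0\varphi f_*f\beta''(f)$ almost everywhere. For each $K$, the functions $\min\{b_n,K\}^{1/2}U_n$ converge weakly in $L^2_\loc$ to $\min\{b,K\}^{1/2}U$. We use the lower semicontinuity of the norm on compact subsets of $\Omega$, exhaust $\Omega$, and let $K\to\infty$. This gives
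\[
I_0(f;\varphi)=\int_\Omega bU^2\,d\be\,dp\,dq\le\liminf_nI_{n,\vt_n}(f_n;\varphi).\qedhere
\]
\end{proof}

\section{The strong compactness of solutions}\label{sec:compact}

In this section we prove Theorem \ref{main}\,(b), in a form which also covers the approximations of Section \ref{sec:exist}. Let $(W_n,\nu_n)$ be admissible. We call $(f_n,E_n,B_n)$ an \textit{approximating sequence} if its $n$-th term satisfies Definition \ref{def} for $0\le t<n$ and the kernel $(W_n,\nu_n)$, with the following changes.
\begin{itemize}
\item $Q_n^\beta$ and $D_n$ are multiplied by $\kappa_n$, which is either $1$ or $(1+\rho_n/n)^{-1}$.
\item The fields in the Lorentz force, and the current in the Maxwell equations, are convolved in $x$ with a probability measure $\eta_n$ supported in $\BB_{1/n}$.
\item On the right sides in (i), $R$ is replaced by $R+1/n$, and $1/n$ is added.
\end{itemize}
A sequence of exact solutions is an approximating sequence, with $\kappa_n=1$ and $\eta_n=\delta_0$.

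\begin{proposition}\label{prop}
The conclusions of Theorem \ref{main}\,\textup{(b)} hold for every approximating sequence such that $\cH_{0,n}$ is bounded in $L^1_\loc$.
\end{proposition}

We need a velocity averaging lemma. It is of a standard type \cite{DLM,PS}, and we include the short proof. Let $T=\partial_t+\hat p\cdot\nabla_x$.

\begin{lemma}\label{lem:avg}
Let $h_n(t,x,p)$ be uniformly bounded and supported in a fixed compact subset of $\R^7$. Suppose that, for all smooth $\varphi$,
\begin{equation}\label{Tbound}
|(Th_n,\varphi)|\le C\sup_{t,x}\|\varphi(t,x,\cdot)\|_{C^2}.
\end{equation}
Then $\int h_n\psi\,dp$ is precompact in $L^1(\R^4)$ for each $\psi\in C_c^\infty(\R^3)$.
\end{lemma}

\begin{proof}
Let $\Delta_\lambda$ be the Littlewood--Paley projection in $(t,x)$ at a dyadic frequency $\lambda\ge1$, and let $b=\lambda^{3/4}$. Write
\[
\Delta_\lambda h_n=b(b+T)^{-1}\Delta_\lambda h_n+(b+T)^{-1}\Delta_\lambda Th_n .
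\]
For $|(\tau,\xi)|\approx\lambda$ we have
\[
\int\frac{b^2|\psi(p)|^2}{b^2+(\tau+\hat p\cdot\xi)^2}\,dp\lesssim\frac b\lambda .
\]
This is clear if $|\xi|\le|\tau|/2$, and otherwise it follows by taking $\hat p$ as the variable. By Plancherel's theorem, the average of the first term has $L^2$ norm $O(\lambda^{-1/8})$.

Pairing the average of the second term with a function $|\zeta(t,x)|\le1$ gives $(Th_n,\varphi)$, where
\[
\varphi=\psi(p)\int_0^\infty e^{-b\tau}(\Delta_\lambda\zeta)(t+\tau,x+\tau\hat p)\,d\tau .
\]
The $C^2_p$ norm of $\varphi$ is at most $C\int_0^\infty e^{-b\tau}(1+\lambda\tau)^2d\tau\lesssim\lambda^{-1/4}$. So the second average has $L^1$ norm $O(\lambda^{-1/4})$. Both bounds are summable over dyadic $\lambda$. The part of the average with bounded frequencies is equicontinuous, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\mathcal K\subset[0,\infty)\times\R^3$ be compact. By (i) and \eqref{young}, for large $n$,
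\begin{equation}\label{apriori}
\int_{\mathcal K}\Big[\int f_n(p^0+\log^+f_n)\,dp+|E_n|^2+|B_n|^2+\kappa_nD_n(f_n)\Big]dx\,dt\le C_{\mathcal K} .
\end{equation}
We pass to a subsequence along which the fields converge weakly. Let $h_n=f_n/(1+f_n)$. This is a Lipschitz function of $\sqrt{f_n}$, and $h_n\le\min\{1,\sqrt{f_n}\}$.

\textit{Step 1: compactness in $p$.} We claim that, for every $R$,
\begin{equation}\label{equi}
\lim_{r\to0}\ \limsup_n\ \sup_{|z|\le r}\int_{\mathcal K}\int_{\BB_R}|h_n(t,x,p+z)-h_n(t,x,p)|\,dp\,dx\,dt=0 .
\end{equation}
Take $r<R$ and $\delta>0$, and let $\chi\in C_c^\infty(\BB_{3R})$ equal $1$ on $\BB_{2R}$. The part of $\mathcal K$ where $\rho_n>1/\delta$ has measure $O(\delta)$, so it contributes $O(\delta)$. The part where $\int_{\BB_{3R}}\sqrt{f_n}<\delta$ also contributes $O(\delta)$.

On the rest of $\mathcal K$, and for large $n$, we have $\kappa_n\ge1/2$, and Corollary \ref{cor:entropy} applies with a uniform constant. Splitting the frequencies at $|\xi|=N$, we obtain there
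\[
\big\|(\chi\sqrt{f_n})(\cdot+z)-\chi\sqrt{f_n}\big\|_{L^2_p}^2\le C_\delta\Big(r^2N^2+\frac{1+\kappa_nD_n(f_n)}{\Lambda_n(N)}\Big).
\]
Now $\Lambda_n(N)\to\Lambda(N)$ as $n\to\infty$, and $\Lambda(N)\to\infty$ as $N\to\infty$ by (A3). We use \eqref{apriori} and let $n\to\infty$, $r\to0$, $N\to\infty$ and $\delta\to0$, in this order. This proves \eqref{equi}.

\textit{Step 2: compactness in all variables.} Use \eqref{renorm} with $\beta(r)=r/(1+r)$, and discard the nonnegative term $I_n$. We obtain $Th_n\ge G_n$ for $t>0$, where the distribution $G_n$ collects the force term and the terms with $\cT_n$ and $\cS_n$. By Lemma \ref{lem:ST} and \eqref{apriori},
\[
|(G_n,\varphi)|\le C\sup_{t,x}\|\varphi(t,x,\cdot)\|_{C^2}
\]
for $\varphi$ supported in a fixed compact set. The nonnegative distribution $Th_n-G_n$ is a measure. Testing it against a fixed cutoff function shows that its mass is locally bounded, uniformly in $n$. Thus $\zeta h_n$ satisfies \eqref{Tbound} for every $\zeta\in C_c^\infty((0,\infty)\times\R^6)$.

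A fixed mollification of $h_n$ in $p$ is uniformly Lipschitz in $p$. For each $p$ it is precompact in $L^1_\loc(dt\,dx)$, by Lemma \ref{lem:avg}. It is therefore precompact in $L^1_\loc$ in all variables, and by \eqref{equi} so is $h_n$. Along a subsequence, $f_n$ converges almost everywhere to a function $f$. Since $m<1$, \eqref{apriori} and Vitali's theorem give
\begin{equation}\label{strong}
f_n\to f\quad\text{in }L^1(\mathcal K;L^1_m)\quad\text{for every }\mathcal K .
\end{equation}
This proves \eqref{conv}. Along a further subsequence, $f_n(t,x,\cdot)\to f(t,x,\cdot)$ in $L^1_m$ and $\kappa_n\to1$ for almost every $(t,x)$.

\textit{Step 3: passage to the limit.} Assume that the data converge. Property (ii) is linear, and it follows from \eqref{conv}. Here $\rho_{0,n}\to\rho_0$ in $L^1_\loc$, because the initial energies are locally bounded.

Consider \eqref{renorm} for a general $\beta$. We have $\beta(f_n)\to\beta(f)$ strongly in $L^2_\loc$, and $\eta_n*(E_n,B_n)\to(E,B)$ weakly in $L^2_\loc$. Hence the left side converges. By Lemma \ref{lem:ST}, \eqref{strong} and dominated convergence,
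\[
\int f_n(q)\,\cT_n\varphi\,dq\to\int f(q)\,\cT\varphi\,dq,\qquad\varphi\,\cS_nf_n\to\varphi\,\cS f\qquad\text{in }L^1(dt\,dx\,dp).
\]
In \eqref{renorm} these functions are multiplied by $\kappa_n\beta(f_n)$ and $\kappa_n[f_n\beta'(f_n)-\beta(f_n)]$, which are bounded and converge almost everywhere. So the first two terms of \eqref{Qbeta} converge.

For the third term, let $\mathcal K$ contain the support of $\varphi$ in $(t,x)$. Lemma \ref{lem:lsc}, Fatou's lemma and \eqref{apriori} give
\[
\int_{\mathcal K}I(f;\varphi)\,dx\,dt\le\liminf_n\int_{\mathcal K}\kappa_nI_n(f_n;\varphi)\,dx\,dt+\ve C_{\mathcal K} .
\]
Letting $\ve\to0$ proves (iii).

Finally, multiply the inequalities in (i) by a nonnegative test function of $t$ and integrate. The left sides are lower semicontinuous, by Fatou's lemma, Lemma \ref{lem:lsc} and the weak lower semicontinuity of the $L^2$ norm. The right sides converge. This proves (i).
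\end{proof}

\section{The construction of solutions}\label{sec:exist}

It remains to produce an approximating sequence. We normalize the collision operator as in \cite{DL}, and we use a mollification of the fields which preserves energy, as in the Vlasov--Maxwell theory \cite{Rein}. The inequalities on light cones require us to control a commutator. For this we use an $L^\infty$ bound which comes from \eqref{change}.

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(a)}]
Let $W_n$ be given by \eqref{Wn}, and let $\nu_n$ be the image of $\nu$ under $\vt\mapsto\max\{\vt,1/n\}$. This sequence is admissible. Choose $E_{0,n},B_{0,n}\in C_c^\infty$ converging to $E_0,B_0$ in $L^2_\loc$, and set
\[
f_{0,n}=\min\{f_0,n\}\mathbf 1_{|x|+|p|\le n}+\tfrac1ne^{-p^0-|x|}.
\]
These data converge, by \eqref{young} and dominated convergence.

Fix $n$. Let $\eta=\ve^{-3}\bar\eta(\cdot/\ve)$, where $\bar\eta\ge0$ is an even mollifier supported in $\BB_1$, and $\ve\le1/n$ will be chosen at the end. The constants $C_n$ below do not depend on $\ve$.

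\textit{Step 1: the truncated operator.} The kernels $y^{-2}k_{n,\vt}$ are bounded for $\vt\ge1/n$. Hence the gain and loss parts $Q_n^\pm$ come from bounded bilinear maps on $L^1_p$, and
\[
\widetilde Q^\pm(f)\eqdef\frac{Q_n^\pm(f)}{1+\|f\|_{L^1_p}/n},\qquad\widetilde Q\eqdef\widetilde Q^+-\widetilde Q^-,
\]
are globally Lipschitz on $L^1_p$, and so on $L^1(\R^6)$. Let $f\ge0$. Bounding $f(p')$ by $\|f\|_{L^\infty}$ and applying \eqref{change} to $f(q')$, we get $Q_n^+(f)\le C_n\rho\|f\|_{L^\infty}$. Using also $p'^0\le p^0+q^0$, we obtain
\begin{equation}\label{Qtilde}
\begin{gathered}
\widetilde Q^-(f)\le C_nf,\qquad\widetilde Q^+(f)\le C_n\|f\|_{L^\infty},\\
\int(p^0+|x|)\,\widetilde Q^\pm(f)\,dp\le C_n\int(p^0+|x|)f\,dp .
\end{gathered}
\end{equation}

\textit{Step 2: a fixed point.} Let $(\widetilde E,\widetilde B)$ be bounded and Lipschitz on $[0,n]\times\R^3$. The characteristic flow of
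\begin{equation}\label{approx}
Tf+Z(\widetilde E+\hat p\times\widetilde B)\cdot\nabla_pf=\widetilde Q(f),\qquad f(0)=f_{0,n},
\end{equation}
preserves Lebesgue measure and has bounded speed. Add $C_nf$ to both sides, and apply Picard iteration to Duhamel's formula. By \eqref{Qtilde} the iterates are nonnegative. We obtain a unique solution $f\in C([0,n];L^1(\R^6))$, which conserves mass. By \eqref{Qtilde} and Gronwall's inequality,
\begin{equation}\label{fbounds}
C^{-1}e^{-p^0-|x|}\le f\le C_n,\qquad\iint(p^0+|x|)f\,dp\,dx\le C ,
\end{equation}
where $C$, but not $C_n$, depends on the size of the fields.

Now solve the Maxwell equations with the current $\eta*j$ and the data $(E_{0,n},B_{0,n})$, and call the solution $(E,B)$. Every Sobolev norm of $\eta*j$ in $x$ is bounded in terms of $\eta$ and the mass. Hence the norm of $\eta*(E,B)$ in $W^{1,\infty}([0,n]\times\R^3)$ is at most a constant $K$ independent of $(\widetilde E,\widetilde B)$.

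The closed ball of radius $K$ in this space is convex, and it is compact for locally uniform convergence. The map $(\widetilde E,\widetilde B)\mapsto\eta*(E,B)$ is continuous on it. Indeed, convergence of the fields implies convergence of the flows, and hence strong convergence of the transport operators on $L^1$. By Gronwall's inequality, $f$ then converges in $C([0,n];L^1)$. The Schauder--Tychonoff theorem provides a fixed point.

\textit{Step 3: the local inequalities.} Let $(f,E,B)$ correspond to this fixed point, and put $\kappa=(1+\rho/n)^{-1}$. The chain rule along characteristics gives the modified form of \eqref{renorm}, with equality. All the integrals leading to \eqref{Qbeta} converge absolutely, and \eqref{change} identifies $\cS_nf$ with \eqref{cancel}. Property (ii) is also clear.

By \eqref{fbounds} we have $|\log f|\le C(p^0+|x|)$, so $\widetilde Q^\pm(f)\log f$ is integrable. This justifies the usual computation of the local energy and entropy balances. In the sense of distributions,
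\begin{equation}\label{balance}
\begin{aligned}
\partial_t\cE+\nabla\cdot\Big(\int pf\,dp+E\times B\Big)&=\mathcal C,\\
\partial_t\cH+\nabla\cdot\Big(\int\hat pH(f)\,dp+E\times B\Big)+\kappa D_n(f)&=\mathcal C,
\end{aligned}
\end{equation}
where $\mathcal C=Z[(\eta*E)\cdot j-E\cdot(\eta*j)]$.

Since $\int\mathcal C\,dx=0$, the total energy is conserved. In particular $\|E(t)\|_{L^2}\le C_n$. Splitting the integral for $\rho$ at a radius and optimizing gives $\rho^{4/3}\lesssim\|f\|_{L^\infty}^{1/3}\int p^0f\,dp$. Thus $\|j(t)\|_{L^{4/3}}\le C_n$ as well. For a bounded function $\zeta(x)$ with Lipschitz constant at most $n$, we deduce that
\begin{align*}
\Big|\int\zeta\,\mathcal C\,dx\Big|
&=\Big|Z\iint[\zeta(x)-\zeta(x')]\,\eta(x-x')\,E(x')\cdot j(x)\,dx'dx\Big|\\
&\le|Z|\,n\ve\,\|\eta\|_{L^{4/3}}\|E\|_{L^2}\|j\|_{L^{4/3}}\le C_n\ve^{1/4}.
\end{align*}
We choose $\ve$ so that the last quantity is at most $n^{-2}$.

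Test \eqref{balance} against
\[
\zeta(t,x)=\min\big\{1,\ n\,(R+1/n-t-|x-x_0|)_+\big\},
\]
which satisfies $\partial_t\zeta+|\nabla\zeta|\le0$. The two fluxes in \eqref{balance} have length at most $\cE$ and $\cH$ respectively. The terms containing derivatives of $\zeta$ are therefore nonpositive, and we obtain the modified form of (i) for $t<n$.

We have built an approximating sequence whose data converge to $(f_0,E_0,B_0)$. Proposition \ref{prop} gives the desired solution.
\end{proof}

\appendix
\section{An alternative representation of the Landau operator}\label{sec:app}

Here we check that the operator $Q_0$ in \eqref{Q} is the Landau operator.

\begin{proposition}
For smooth, rapidly decreasing $f$,
\[
Q_0(f)=\nabla_p\cdot\int\frac{g^2}4\,k_0\,\Pi\,(\nabla_p-\nabla_q)(f\otimes f)\,dq ,
\]
where $\Pi$ is given by \eqref{Pi}. If $W(g,0)=8\varrho^2$, this is \eqref{landau}.
\end{proposition}

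\begin{proof}
By \eqref{phase} we may integrate by parts on each collision sphere. Using \eqref{tangent}, we get
\begin{align*}
\int Q_0(f)\varphi\,dp&=-\iint k_0\,\nabla_{\bo}(f\otimes f)\cdot\nabla_{\bo}(\varphi\otimes1)\,dp\,dq\\
&=-\iint\frac{g^2}4\,k_0\,\big[\Pi\,(\nabla_p-\nabla_q)(f\otimes f)\big]\cdot\nabla\varphi(p)\,dp\,dq .
\end{align*}
This proves the first statement. The matrix $\Pi$ is the spatial block of the orthogonal projection onto $\{\bp,\bq\}^\perp$. The Gram matrix of $\bp$ and $\bq$ has diagonal entries $-1$ and off-diagonal entries $-\varrho$. Inverting it gives
\[
\Pi=\mathrm{Id}-\frac{p\otimes p+q\otimes q-\varrho(p\otimes q+q\otimes p)}{\varrho^2-1}.
\]
Finally, $g\sqrt s=2\sqrt{\varrho^2-1}$. For $W(g,0)=8\varrho^2$ we thus have
\[
\frac{g^2}4\,k_0\,\Pi=\frac{\varrho^2}{p^0q^0\sqrt{\varrho^2-1}}\,\Pi=\Phi .\qedhere
\]
\end{proof}

\end{document}
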